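\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of finite time blowup]{A short proof of finite time blowup for the mass-critical Hartree equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cho, Hwang, Kwon and Lee that radial solutions of the mass-critical fractional Hartree equations with negative energy blow up in finite time. The error in the virial inequality is controlled by a pointwise bound on differences of the potential, and the one moment that is needed comes directly from Duhamel's formula. The proof covers the whole range of the theorem and asks less of the data.
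\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the focusing Hartree equations
\begin{equation}\label{eq}
\left\{\begin{array}{l}
i\partial_t u = |\nabla|^\alpha u - Vu \quad\mbox{in}\;\; [0,T)\times\R^n,\\
u(0)=\varphi,
\end{array}\right.
\end{equation}
where $1\le\alpha<n$ and, for a bounded function $\psi\ge0$,
\[
V=w*|u|^2,\qquad w(x)=\frac{\psi(|x|)}{|x|^\alpha}.
\]
They are called mass-critical because, for constant $\psi$, they are invariant under the $L^2$ scaling $u\mapsto\lambda^{n/2}u(\lambda^\alpha t,\lambda x)$. The flow conserves the mass $\|u\|_{L^2}^2$ and the energy
\[
E(u)=\frac12\big\langle u,|\nabla|^\alpha u\big\rangle-\frac14\int V|u|^2\,dx.
\]
By the standard local theory, each $\varphi\in H^s$, $s\ge\frac\alpha2$, has a maximal solution in $C([0,T^*);H^s)$, whose $H^{\alpha/2}$ norm diverges at $T^*$ if $T^*<\infty$ (see \cite[Section 4]{chkl}). Finite time blow-up is the assertion that $T^*<\infty$. We recall this theory only to fix the terminology.

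For the usual Laplacian, blow-up at negative energy follows from Glassey's argument \cite{gl}. Its fractional version uses the mean dilation and a modified variance,
\[
\cA(u)=\re\langle xu,pu\rangle,\qquad \cM(u)=\|B(xu)\|_{L^2}^2,
\]
where $p=-i\nabla$ and $B=|\nabla|^{1-\frac\alpha2}$. Fr\"ohlich and Lenzmann \cite{fl} introduced $\cM$ for $\alpha=1$, $n=3$. Cho, Hwang, Kwon and Lee \cite{chkl} used it to prove blow-up for $n\ge4$ and $1\le\alpha<1+\frac n2$, $\alpha\ne2$, and their argument was adapted to massive equations in \cite{chho}. A different method, based on localized virial identities, treats power nonlinearities for $1<\alpha<2$; see \cite{bhl} and, for finite time blow-up in the mass-critical case, \cite{nd}.

The proof in \cite{chkl} has two technical parts. One is a bound for the commutator $[\,|x|^2V,|\nabla|^{2-\alpha}]$, obtained for $\alpha<2$ by verifying the hypotheses of the $T(1)$ theorem. The other is the propagation of a family of moments $|x|^\ell\partial^{\mathfrak j}u$, obtained by expanding in Bessel kernels, regularizing the weights and inducting on $\ell$. We keep the functionals $\cA$ and $\cM$, replace both parts by short direct arguments, and prove the following.

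\begin{theorem}\label{main}
Let $n\ge4$ and $1\le\alpha<1+\frac n2$. Let $\psi$ be bounded, nonnegative and nonincreasing on $(0,\infty)$. If $\alpha<2$, suppose also that $\psi$ is $C^1$ with $|\psi'(r)|\le Cr^{-1}$. Let
\begin{equation}\label{data}
\varphi\in H^\alpha_{rad},\qquad x\varphi\in H^1,\qquad |x|^{\frac\alpha2}\varphi\in L^2 .
\end{equation}
Then $\cM(\varphi)<\infty$, and every solution $u\in C([0,T);H^\alpha)$ of \eqref{eq} satisfies
\begin{equation}\label{parabola}
0\le\cM(u(t))\le 2\alpha^2E(\varphi)\,t^2+\big(2\alpha\cA(\varphi)+C\|\varphi\|_{L^2}^4\big)t+\cM(\varphi)
\end{equation}
for $0\le t<T$. In particular, $E(\varphi)<0$ forces blow-up in finite time.
\end{theorem}

This contains Theorems 1.1 and 1.2 of \cite{chkl}. There $\psi$ is also smooth and, with $k=\lceil\alpha/2\rceil$, the data satisfy $\varphi\in H^{4k^2}_{rad}$ and $|x|^\ell\partial^{\mathfrak j}\varphi\in L^2$ for $1\le\ell\le2k$, $|\mathfrak j|\le2k(2k-\ell)$. These conditions imply \eqref{data}.

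The proof rests on two observations. First, we do not commute the factors $x$ in $\cM$ through $|\nabla|^{2-\alpha}$. The error in $\frac{d}{dt}\cM$ is then a single double integral, and for $\alpha<2$ it is governed by the inequality
\[
|x||y|\,|V(x)-V(y)|\lesssim\|\varphi\|_{L^2}^2\,|x|^{1-\alpha}|x-y|,\qquad |x|\le|y|.
\]
For every $\alpha>1$ one can take absolute values inside the integral and apply Hardy's inequality. (For $\alpha>2$ this leads to the same two integrals as in \cite{chkl}.) For $\alpha=1$ the inequality says that $V(x/|x|^2)$ is Lipschitz, and an inversion turns the error into Calder\'on's first commutator \cite{cal}, which is also the tool of \cite{fl}. We prove the bound for it from Plancherel's theorem and Green's formula. Second, the decay of $V$ makes $xV$ a bounded Lipschitz function. Hence $xu$ solves the free equation with a source that is controlled by $\|u\|_{H^\alpha}$ alone, and no induction on moments is needed.

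Section \ref{blowup} proves Theorem \ref{main}, granting the regularity statement Proposition \ref{prop}. That proposition is established in Section \ref{moment}. The appendix contains the commutator bound for $\alpha=1$.

\subsection*{Notations}
We write $|\nabla|=(-\Delta)^{1/2}$, $U(t)=e^{-it|\nabla|^\alpha}$ and $\langle f,g\rangle=\int\overline fg\,dx$, summed over components for vector-valued functions. The Fourier transform is unitary, and the subscript $rad$ indicates radial functions. The constants $C$, and those implicit in $\lesssim$, depend only on $n$, $\psi$ and the exponents involved. The hypotheses of Theorem \ref{main} are in force in Sections \ref{blowup} and \ref{moment}.

\section{Finite time blow-up}\label{blowup}

We use two known inequalities, and include their short proofs. The first is Hardy's inequality in the form given by Stein and Weiss \cite{sw}: for $0<\sigma<\frac n2$ and $f,g\ge0$,
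\begin{equation}\label{hardy}
\iint\frac{f(x)\,g(y)}{|x|^\sigma|x-y|^{n-\sigma}}\,dx\,dy\lesssim\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
To prove it, apply the Cauchy--Schwarz inequality to $f(x)(|x|/|y|)^{n/4}$ and $g(y)(|y|/|x|)^{n/4}$. The resulting integrals of the weighted kernel, in $y$ and in $x$ respectively, converge because $0<\sigma<\frac n2$, and are constant by scaling and rotation. Since the kernel of $|\nabla|^{-\sigma}$ is a multiple of $|x-y|^{\sigma-n}$, \eqref{hardy} gives
\begin{equation}\label{hardy2}
\||x|^{-\sigma}f\|_{L^2}\lesssim\||\nabla|^\sigma f\|_{L^2},\qquad
\||\nabla|^{-\sigma}f\|_{L^2}\lesssim\||x|^\sigma f\|_{L^2}
\end{equation}
for $0\le\sigma<\frac n2$. The second inequality is the substitute for Newton's theorem that is quoted in \cite[Lemma 2.3]{chkl}.

\begin{lemma}\label{radial}
If $0<\gamma<n-1$ and $0\le f\in L^1_{rad}$, then $(|\cdot|^{-\gamma}*f)(x)\lesssim|x|^{-\gamma}\|f\|_{L^1}$.
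\end{lemma}

\begin{proof}
If $\theta$ is the angle between $x$ and $y$, then $|x-y|\ge|x|\sin\theta$. So, for each $y\neq0$, the mean of $|x-y|^{-\gamma}$ over the sphere $|x|=r$ is at most $Cr^{-\gamma}\int_0^\pi(\sin\theta)^{n-2-\gamma}d\theta\lesssim r^{-\gamma}$. The convolution is radial, so it equals its mean over that sphere.
\end{proof}

By Proposition \ref{prop}, $u$ is radial, mass and energy are conserved, $V(t)\in W^{1,\infty}$ and $xu(t)\in H^1$. We have $\alpha<1+\frac n2\le n-1$. If $\alpha<2$, we also have $|\nabla w|\lesssim|x|^{-\alpha-1}$ and $\alpha+1<3\le n-1$. Lemma \ref{radial} therefore gives
\begin{equation}\label{decay}
0\le V\lesssim\frac{\|\varphi\|_{L^2}^2}{|x|^{\alpha}},\qquad\mbox{and}\qquad
|\nabla V|\lesssim\frac{\|\varphi\|_{L^2}^2}{|x|^{\alpha+1}}\quad\mbox{if }\alpha<2.
\end{equation}
Put $\cL=U(t)\partial_tU(-t)=\partial_t+i|\nabla|^\alpha$. The same proposition shows that $U(-t)h\in C^1([0,T);L^2)$ for $h=xu$, $B(xu)$ and $pu$, and that
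\begin{equation}\label{system}
\begin{gathered}
\cL(xu)=\alpha|\nabla|^{\alpha-2}pu+iVxu,\qquad \cL B(xu)=B\cL(xu),\\
\cL(pu)=iVpu+(\nabla V)u.
\end{gathered}
\end{equation}
As $U(t)$ is unitary, any two of these three functions satisfy
\begin{equation}\label{leibniz}
\frac d{dt}\langle h_1,h_2\rangle=\langle\cL h_1,h_2\rangle+\langle h_1,\cL h_2\rangle .
\end{equation}

\begin{lemma}\label{dilation}
On $[0,T)$ we have $\frac d{dt}\cA(u)\le2\alpha E(\varphi)$.
\end{lemma}

\begin{proof}
Let $\rho=|u|^2$. Apply \eqref{leibniz} to $xu$ and $pu$. The two terms containing $iV$ cancel, leaving
\begin{equation}\label{dA}
\frac d{dt}\cA(u)=\alpha\big\langle u,|\nabla|^\alpha u\big\rangle+\int(x\cdot\nabla V)\rho\,dx.
\end{equation}
Set $\rho_\lambda=\lambda^{-n}\rho(\cdot/\lambda)$ and
\[
I(\lambda)=\int(w*\rho_\lambda)\rho_\lambda\,dx=\lambda^{-\alpha}\iint\frac{\psi(\lambda|x-y|)}{|x-y|^\alpha}\rho(x)\rho(y)\,dx\,dy.
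\]
Then $I(\lambda)-I(1)=\int\big(w*(\rho_\lambda+\rho)\big)(\rho_\lambda-\rho)\,dx$. As $\lambda\to1$, we have $w*\rho_\lambda\to V$ in $L^\infty$ by \eqref{bilinear} below. Also $(\rho_\lambda-\rho)/(\lambda-1)\to-\nabla\cdot(x\rho)$ in $L^1$, because $x\rho=\overline u\,xu\in W^{1,1}$. Thus $I'(1)=2\int(x\cdot\nabla V)\rho\,dx$. On the other hand $\lambda^\alpha I(\lambda)$ is nonincreasing, so $I'(1)\le-\alpha I(1)$. The last term of \eqref{dA} is therefore at most $-\frac\alpha2\int V\rho\,dx$, and the lemma follows from conservation of energy.
\end{proof}

\begin{lemma}\label{variance}
On $[0,T)$ we have $\frac d{dt}\cM(u)\le2\alpha\cA(u)+C\|\varphi\|_{L^2}^4$.
\end{lemma}

Integrating Lemma \ref{dilation} and then Lemma \ref{variance} gives \eqref{parabola}. If $E(\varphi)<0$, the right side of \eqref{parabola} is negative for large $t$, so $T<\infty$. This proves Theorem \ref{main}.

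\begin{proof}[Proof of Lemma \ref{variance}]
Since $B^2=|\nabla|^{2-\alpha}$, \eqref{system} and \eqref{leibniz} give
\[
\frac d{dt}\cM(u)=2\alpha\cA(u)-2\sum_{j=1}^nQ(V,x_ju),\qquad Q(V,h):=\im\big\langle Bh,B(Vh)\big\rangle .
\]
If $\alpha=2$, then $Q=0$, so let $\alpha\ne2$. Fix $t$, and divide $V$ by a multiple of $\|\varphi\|_{L^2}^2$ so that \eqref{decay} reads $0\le V\le|x|^{-\alpha}$ and, for $\alpha<2$, $|\nabla V|\le|x|^{-\alpha-1}$. It is enough to prove
\begin{equation}\label{goal}
|Q(V,h)|\lesssim\big\||x|^{-1}h\big\|_{L^2}^2\qquad\mbox{for }h\in H^1\mbox{ with }Bh\in L^2.
\end{equation}

With a real constant $\kappa=\kappa(n,\alpha)$,
\begin{equation}\label{kernel}
Q(V,h)=\kappa\iint\frac{V(x)-V(y)}{|x-y|^{n+2-\alpha}}\,\im\big(\overline{h(x)}\,h(y)\big)\,dx\,dy.
\end{equation}
For $\alpha<2$ this holds for any real $V\in W^{1,\infty}$: take $k=Vh$ and imaginary parts in the standard formula
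\[
\langle Bh,Bk\rangle=\kappa\iint\frac{\overline{(h(x)-h(y))}\,(k(x)-k(y))}{|x-y|^{n+2-\alpha}}\,dx\,dy .
\]
For $\alpha>2$, write $B^2$ in $\langle h,B^2(Vh)\rangle$ as a Riesz potential, take imaginary parts, and symmetrize in $x$ and $y$. The integral converges absolutely by \eqref{hardy} with $\sigma=\alpha-2$, since $|x|^{\alpha-2}V$ is bounded.

Now let $0<|x|\le|y|$. If $1\le\alpha<2$, then, $V$ being radial,
\[
|V(x)-V(y)|\le\int_{|x|}^{|y|}\frac{dr}{r^{\alpha+1}}\le|x|^{1-\alpha}\Big(\frac1{|x|}-\frac1{|y|}\Big).
\]
If $\alpha>2$, we only use $|V(x)-V(y)|\le|x|^{-\alpha}$ and $|y|\le|x-y|+|x|$. Hence
\begin{equation}\label{pointwise}
|x||y|\,|V(x)-V(y)|\le
\begin{cases}
|x|^{1-\alpha}|x-y|,&1\le\alpha<2,\\
|x|^{1-\alpha}|x-y|+|x|^{2-\alpha},&\alpha>2.
\end{cases}
\end{equation}

\smallskip
\noindent{\it Case $\alpha>1$.} The integrand of \eqref{kernel} is symmetric in $x$ and $y$, so we may restrict it to $|x|\le|y|$. With $f=|h|/|x|$, \eqref{pointwise} gives
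\[
|Q(V,h)|\lesssim\sum_\sigma\iint\frac{f(x)f(y)}{|x|^\sigma|x-y|^{n-\sigma}}\,dx\,dy,
\]
where $\sigma$ takes the value $\alpha-1$ and, if $\alpha>2$, also the value $\alpha-2$. These lie in $(0,\frac n2)$, so \eqref{goal} follows from \eqref{hardy}.

\smallskip
\noindent{\it Case $\alpha=1$.} Both sides of \eqref{goal} are continuous on $H^1$, so by density we may take $h\in C_c^\infty(\R^n\setminus\{0\})$. The inversion $x^*=x/|x|^2$ has Jacobian $|x|^{-2n}$ and satisfies $|x^*-y^*|=|x-y|/(|x||y|)$. Put
\[
g(x)=V(x^*),\qquad f(x)=|x|^{1-n}h(x^*).
\]
Then $f\in C_c^\infty$ and $\|f\|_{L^2}=\||x|^{-1}h\|_{L^2}$. The function $g$ is bounded, and \eqref{pointwise} says that $|g(x)-g(y)|\le|x-y|$. Substituting $(x^*,y^*)$ for $(x,y)$ in \eqref{kernel}, we find
\[
Q(V,h)=Q(g,f)=\im\big\langle|\nabla|f,gf\big\rangle .
\]
So \eqref{goal} follows from Lemma \ref{calderon} of the appendix.
\end{proof}

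\section{Propagation of the moment}\label{moment}

It remains to justify the properties of $u$ used above. We commute $x$ with the free flow, a device familiar for $\alpha=2$ from the work of Ginibre and Velo \cite{gv}. From Section \ref{blowup} we need only \eqref{hardy2} and Lemma \ref{radial}.

For $f,g\in H^\alpha$ we have
\begin{equation}\label{bilinear}
\big|w*(fg)\big|(x)+\big|\nabla\big(w*(fg)\big)\big|(x)\lesssim\|f\|_{H^\alpha}\|g\|_{H^\alpha}.
\end{equation}
Indeed, the left side is at most
\[
C\int|x-y|^{-\alpha}\big(|f||g|+|\nabla f||g|+|\nabla g||f|\big)(y)\,dy .
\]
In each product, give the weight $|x-y|^{-(\alpha-1)/2}$ to the first factor and $|x-y|^{-(\alpha+1)/2}$ to the second. Then apply the Cauchy--Schwarz inequality and \eqref{hardy2} centered at $x$, noting that $\frac{\alpha+1}2<\frac n2$ and $\frac{\alpha+1}2\le\alpha$. If $f$ and $g$ are radial, Lemma \ref{radial} applies to the same integral. In that case \eqref{bilinear} remains true with the left side multiplied by $1+|x|^\alpha$.

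\begin{proposition}\label{prop}
A solution $u\in C([0,T);H^\alpha)$ of \eqref{eq} with data \eqref{data} is radial and conserves mass and energy. Moreover $V\in C([0,T);W^{1,\infty})$ and $xu\in C([0,T);H^1)$. For $h=xu$, $B(xu)$ and $pu$ we have $U(-t)h\in C^1([0,T);L^2)$, and \eqref{system} holds.
\end{proposition}

\begin{proof}
By \eqref{bilinear}, $V$ is continuous in $W^{1,\infty}$ and $Vu$ is continuous in $H^1$. So $u\in C^1([0,T);L^2)$ and
\begin{equation}\label{duhamel}
U(-t)u(t)=\varphi+i\int_0^tU(-t')(Vu)(t')\,dt'.
\end{equation}
Applying $p$ proves the assertions about $pu$. Pairing \eqref{eq} with $u$ and with $\partial_tu$ gives the two conservation laws. From $|w*(fg)|^2\le(w*|f|^2)(w*|g|^2)$ we get
\[
\|(w*(fg))v\|_{L^2}^2\le\|w*|f|^2\|_{L^\infty}\|w*|v|^2\|_{L^\infty}\|g\|_{L^2}^2 ,
\]
so on bounded subsets of $H^\alpha$ the map $u\mapsto Vu$ is Lipschitz for the $L^2$ norm. By Gronwall's inequality the solution is unique, and hence radial.

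We turn to $xu$. Let $Y=\{h\in H^1:Bh\in L^2\}$, with its natural norm. If $\alpha\le2$, then $Y=H^1$. If $\alpha>2$, then \eqref{hardy2} with $\sigma=\frac\alpha2-1$ bounds $\|B(xf)\|_{L^2}$ by $C\||x|^{\alpha/2}f\|_{L^2}$. In both cases
\begin{equation}\label{Y}
\|xf\|_Y\lesssim\|xf\|_{H^1}+\||x|^{\frac\alpha2}f\|_{L^2}.
\end{equation}
In particular $x\varphi\in Y$, so $\cM(\varphi)<\infty$. By the radial form of \eqref{bilinear}, $(1+|x|^\alpha)V$ and $(1+|x|^\alpha)\nabla V$ are continuous in $L^\infty$. Since $\alpha\ge1$, \eqref{Y} shows that $xVu$ is continuous in $Y$. The multiplier $|\nabla|^{\alpha-2}p$ maps $H^\alpha$ boundedly to $Y$. Therefore
\[
N:=\alpha|\nabla|^{\alpha-2}pu+ixVu\in C([0,T);Y).
\]

Now $\widehat\varphi\in H^1$ and $\widehat{Vu}\in C([0,T);H^1)$. For each ball $\Omega$, multiplication by the locally Lipschitz function $|\xi|^\alpha$ is bounded on $H^1(\Omega)$. Thus \eqref{duhamel} shows that $\widehat u\in C^1([0,T);H^1(\Omega))$. We may then apply $i\nabla_\xi$ to the equation $(\partial_t+i|\xi|^\alpha)\widehat u=i\widehat{Vu}$, which gives $(\partial_t+i|\xi|^\alpha)(i\nabla_\xi\widehat u)=\widehat N$ on every ball. Integrating in time, we obtain
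\[
U(-t)\big(xu(t)\big)=x\varphi+\int_0^tU(-t')N(t')\,dt'.
\]
The right side belongs to $C^1([0,T);Y)$, which proves the assertions about $xu$ and $B(xu)$.
\end{proof}

\section{Appendix}

The following estimate of Calder\'on \cite{cal} was used only for $\alpha=1$. Our proof follows the harmonic extension approach of Lenzmann and Schikorra \cite{ls}. In $L^2$, their square function and Carleson measure theorems can be replaced by Plancherel's theorem and one application of Green's formula. The latter device is classical, from Wolff's proof of the corona theorem and Uchiyama's lemma; see \cite{kn}.

\begin{lemma}\label{calderon}
Let $g$ be real and bounded, with Lipschitz constant at most $1$. Then $|\im\langle|\nabla|f,gf\rangle|\lesssim\|f\|_{L^2}^2$ for all $f\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
By cutting off at a large scale and mollifying, we may assume $g\in C_c^\infty$. Let
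\[
F=e^{-\tau|\nabla|}f,\qquad G=e^{-\tau|\nabla|}\nabla g\qquad(\tau>0)
\]
be the harmonic extensions of $f$ and $\nabla g$, so that $|G|\le1$. Write $D=\nabla_{x,\tau}$ and $d\mu=\tau\,dx\,d\tau$. We claim that
\begin{equation}\label{square}
\int|DF|^2\,d\mu=\frac12\|f\|_{L^2}^2,\qquad\int|DG|^2|F|^2\,d\mu\le9\|f\|_{L^2}^2 .
\end{equation}
The first identity follows from Plancherel's theorem. For the second bound, harmonicity and $|G|\le1$ give
\[
\Delta_{x,\tau}\big(|G|^2|F|^2\big)\ge2|DG|^2|F|^2-8|DG||F||DF|\ge|DG|^2|F|^2-16|DF|^2 .
\]
Let $\Phi(\tau)=\int|G|^2|F|^2dx$. As $\tau\to\infty$, both $\Phi$ and $\tau\Phi'$ tend to $0$, because $G$ and $\tau\partial_\tau G$ tend to $0$ uniformly while $F$ and $\tau\partial_\tau F$ stay bounded in $L^2$. So the integral of the left side against $\mu$ is $\int_0^\infty\tau\Phi''\,d\tau=\Phi(0)\le\|f\|_{L^2}^2$, and \eqref{square} follows.

For $\xi,\eta\in\R^n$, put $\zeta=\xi-\eta$, $a=|\xi|$, $b=|\eta|$, $c=|\zeta|$, and
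\[
q=(a\eta+b\xi)+c(\xi+\eta)+(a-b)\zeta .
\]
Since $2\zeta\cdot(a\eta+b\xi)=(a-b)\big((a+b)^2-c^2\big)$ and $\zeta\cdot(\xi+\eta)=a^2-b^2$, we have $2\zeta\cdot q=(a-b)(a+b+c)^2$. That is,
\[
a-b=2\zeta\cdot q\int_0^\infty\tau e^{-\tau(a+b+c)}\,d\tau\qquad\mbox{for }(\xi,\eta)\ne(0,0).
\]
Hence, all integrals being absolutely convergent,
\begin{align*}
(2\pi)^{\frac n2}\im\big\langle|\nabla|f,gf\big\rangle
&=\frac1{2i}\iint(a-b)\,\widehat g(\zeta)\,\overline{\widehat f(\xi)}\,\widehat f(\eta)\,d\xi\,d\eta\\
&=-\int_0^\infty\tau\iint q\cdot\widehat G(\zeta,\tau)\,\overline{\widehat F(\xi,\tau)}\,\widehat F(\eta,\tau)\,d\xi\,d\eta\,d\tau .
\end{align*}
Up to factors of modulus one, $a$ and $\xi$ are the symbols of $\partial_\tau$ and $\nabla_x$ acting on $\overline F$. Likewise $b,\eta$ act on $F$, and $c,\zeta$ act on $G$. Each of the six terms of $q$ thus places one derivative on each of two different factors of $G\overline FF$. Returning to physical space, we get
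\[
\big|\im\big\langle|\nabla|f,gf\big\rangle\big|\lesssim\int\big(|G||DF|^2+|DG||F||DF|\big)\,d\mu\lesssim\|f\|_{L^2}^2
\]
by \eqref{square} and the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
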